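\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\ev}{\epsilon_{\text{vis}}}
\newcommand{\cw}{c_{\text{w}}}
\newcommand{\sw}{s_{\text{w}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Decay Independent Bounds on Kinetic Mixing from Dimuon Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A kinetically mixed vector boson interferes with the photon, and this distorts the dimuon mass spectrum even when the boson almost never decays to muons. This letter computes how published resonance searches respond to the distortion and converts their limits into bounds that do not depend on the branching ratios of the boson. For total widths up to $1\%$ of the mass, CMS data give $\epsilon<4.6\times10^{-3}$ at $2\GeV$, $\epsilon<7.8\times10^{-3}$ at $7\GeV$, and $\epsilon\lesssim0.01$ over most of $1.6$--$2.6\GeV$ and $4.2$--$7.9\GeV$, at 90\% CL. The best existing decay independent bounds at these masses are $0.015$--$0.02$. Conversion factors for LHCb and BaBar extend the result to $30\GeV$.
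\end{abstract}
\maketitle

Dark matter may belong to a sector with its own gauge forces. If one of these forces is Abelian, its vector boson $A'$ can communicate with the Standard Model (SM) through a mixed kinetic term \cite{Holdom},
\begin{equation}
\mathcal L=\mathcal L_{\text{SM}}-\frac14F'^2_{\mu\nu}-\frac{\epsilon}{2\cw}F'_{\mu\nu}B^{\mu\nu}+\frac{m_0^2}{2}A'^2_\mu+g_DJ_D^\mu A'_\mu .
\label{Eq:L}
\end{equation}
Here $B^{\mu\nu}$ is the hypercharge field strength, $J_D$ is the dark current, and $\cw$ and $\sw$ are the cosine and sine of the weak angle. With this normalization a light $A'$ couples to electric charge with strength $\epsilon e$.

At GeV masses, direct searches reach $\epsilon\sim10^{-3}$ if the $A'$ decays only to SM fermions \cite{BaBar,LHCb,CMS} or only invisibly \cite{BaBarInv}. A dark sector that returns part of its energy to the detector can evade both kinds of search \cite{Abdullahi}. It is therefore important to know how large $\epsilon$ can be when the decay products are left unspecified.

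Hook, Izaguirre and Wacker addressed this question with precision $e^+e^-$ data \cite{HIW}. They considered dark widths of zero (``narrow'') and $1\%$ of the mass (``wide''), and found $\epsilon/\cw\lesssim0.03$. Later electroweak fits give $\epsilon\lesssim0.02$ well below the $Z$ mass \cite{Curtin} (see also \cite{Loizos,Harigaya}), and this value remains in use \cite{McKeen}. Deep inelastic scattering gives $\epsilon\lesssim0.015$ below about $2\GeV$ and $\epsilon\lesssim 0.02$ up to $10\GeV$ \cite{Kribs}, although the bound weakens when the parton distributions are refitted \cite{Thomas}. For an $A'$ of mass $m$, the muon anomaly \cite{Pospelov}, with $\Delta a_\mu=38(63)\times10^{-11}$ \cite{WP}, gives $\epsilon\lesssim0.013\,m/\mathrm{GeV}$.

Dimuon searches are normally adapted to dark decays by multiplying the signal by the SM branching ratio \cite{DarkCast}, so that their limits disappear as this ratio goes to zero. That procedure omits the interference between the $A'$ and the photon. The interference itself is well known. It gives a Fano line shape \cite{Fano}, and it has been observed in dimuon spectra for the light vector mesons \cite{BaBar,KLOE}. Ref.~\cite{HIW} used it for masses close to the energy of an $e^+e^-$ collider. Ref.~\cite{Kahlhoefer} showed that it matters in high mass LHC dilepton searches when a $Z'$ has an invisible width.

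This letter shows that, because of the interference, the published low mass dimuon limits already imply decay independent bounds stronger than those above. A fit for a narrow peak, centered slightly above $m$, responds as though the SM branching ratio were about $1\%$ or more, however small the true ratio is. The result covers both the narrow and the wide case of \cite{HIW}. It does not apply to widths much larger than the detector resolution.

\section{Kinetic Mixing}

At order $\epsilon^2$ the dark sector enters SM amplitudes only through $D(s)$, the full transverse $A'$ propagator at $\epsilon=0$. Two assumptions are made about the dark sector.

First, across the mass window of a fit, $D$ is dominated by one pole, $D^{-1}\simeq s-m_0^2+im_0\Gamma_D$, with the residue absorbed into $\epsilon$. The states that make up $\Gamma_D$ are arbitrary. Second, dark cascades do not add a narrow structure of their own to the prompt dimuon spectrum inside that window. For an $A'$ cascade to put a muon pair in the window at all, its other products must together carry less than about a tenth of the energy.

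Consider first $m\ll m_Z$. Integrating out the $A'$ turns the photon propagator into $[s(1-\Pi)-\epsilon^2s^2D]^{-1}$, where $\Pi$ is the SM vacuum polarization. Its absorptive part is $\im\Pi=-\alpha N/3$, with
\begin{equation}
N=2+R_\tau+R_{\text{had}}
\end{equation}
and $R_X=\sigma(e^+e^-\to X)/\sigma(e^+e^-\to\mu^+\mu^-)$. Every amplitude in which a virtual photon of mass $M=\sqrt s$ becomes a muon pair is therefore multiplied by
\begin{equation}
1+\frac{\hat\epsilon^2s}{D^{-1}-\hat\epsilon^2s}\simeq1+\frac{\epsilon^2m/2}{M-m+i\Gamma/2},
\label{Eq:factor}
\end{equation}
where $\hat\epsilon^2=\epsilon^2/(1-\Pi)$ and
\begin{equation}
\Gamma=\Gamma_D+\Gamma_{\text{SM}},\qquad\Gamma_{\text{SM}}=\tfrac13\alpha N\epsilon^2m .
\label{Eq:width}
\end{equation}
The factor in Eq.~\ref{Eq:factor} is the same for every production mechanism, so QCD corrections and acceptances do not alter it.

Let $n_\gamma(M)$ be the accepted $\gamma^*\to\mu^+\mu^-$ spectrum, and define
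\begin{equation}
S(M)=\frac{i/\pi}{M-m+i\Gamma/2}.
\end{equation}
The real part of $S$ is a Lorentzian of unit area. The imaginary part is negative below $m$ and positive above it. Squaring Eq.~\ref{Eq:factor} gives the change in the spectrum,
\begin{equation}
\delta n=\pi m\,n_\gamma\,\epsilon^2\left[\frac{\epsilon^2m}{2\Gamma}\,\re S+\im S\right].
\end{equation}
In terms of the branching ratio $\mathcal B=\Gamma_{\text{SM}}/\Gamma$, Eq.~\ref{Eq:width} turns this into
\begin{equation}
\delta n=\epsilon^2\,Y\left[\mathcal B\,\re S+f\,\im S\right],\qquad f=\frac{2\alpha N}{3},
\label{Eq:shape}
\end{equation}
with $Y=\pi m\,n_\gamma/f$. The product $\epsilon^2Y$ is the usual yield of an $A'$ with no dark decays \cite{Ilten}, which is what the experiments use to convert events into $\epsilon^2$. Dark decays suppress the first term of Eq.~\ref{Eq:shape}. The coefficient of the second term, $f\simeq0.02$--$0.03$, is fixed by the SM.

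Above $10\GeV$ the $Z$ gives a small correction. Let $h=T_3-Q\sw^2$ for each chiral fermion and $r=m^2/(m_Z^2-m^2)$. The $A'$ coupling in units of $\epsilon e$ \cite{Cassel}, and the SM amplitude for $q\bar q\to\mu^+\mu^-$ in units of $e^2/s$, are
\begin{equation}
\kappa=Q+\frac{r\,h}{\cw^2},\qquad\mathcal A=Q_qQ_\mu-\frac{r\,h_qh_\mu}{\sw^2\cw^2}.
\end{equation}
A charge symmetric selection accepts the four chirality combinations equally. For one quark flavor, Eq.~\ref{Eq:shape} then holds with $N$ in $f$ replaced by
\begin{equation}
N_q=\Big(\tfrac12\sum_{\text{fermions}}\kappa^2\Big)\,\frac{\sum\mathcal A\,\kappa_q\kappa_\mu}{\sum\kappa_q^2\kappa_\mu^2}.
\end{equation}
The first sum runs over the flavors, colors and chiralities of the open channels, and the other two run over chiralities. Both $N_u$ and $N_d$ equal $20/3$ at $r=0$. At $30\GeV$ they have moved to $6.8$ and $6.3$. The value for $pp$ collisions is a weighted mean of the two, so $N=6.3$ is conservative from $10.6$ to $30\GeV$ for any parton distributions.

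The $\omega$ and $\phi$ mesons illustrate the size of the effect. They mix with the photon and have dimuon branching ratios of order $10^{-4}$. Setting $\epsilon^2=3\Gamma_{ee}/\alpha m$ gives $\epsilon=0.018$ and $0.023$, with $\Gamma/m=1.1\%$ and $0.4\%$ \cite{PDG}. They thus mimic an $A'$ at the edge of the electroweak bound. BaBar observed the interference of both and had to include it in its fits \cite{BaBar}.

\section{Precision Dimuon Measurements}

The searches fit a peak at a trial mass $m_t$, together with a smooth background, in a window $|M-m_t|<L\sigma$, where $\sigma$ is the mass resolution. The event counts are large, so the fit is treated here as a linear least squares fit with a Gaussian peak, a polynomial background and uniform weights. The accuracy of this description is discussed at the end of the section.

Set $x=(M-m_t)/\sigma$, $G(x)=e^{-x^2/2}/\sqrt{2\pi}$ and $\langle p,q\rangle=\int_{-L}^{L}pq\,dx$. Let $G_\perp$ be $G$ minus its projection on the background functions. For an observed spectrum $n(x)$, the fitted value of $\epsilon^2$ is
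\begin{equation}
\hat e=\frac{\langle G_\perp,n\rangle}{Y\langle G_\perp,G\rangle}.
\end{equation}
The background drops out of this expression. After detector smearing, $S$ becomes
\begin{equation}
S_z(x)=\frac i\pi\int\frac{G(u)\,du}{x+u+z},
\end{equation}
where
\begin{equation}
z=\delta+ib,\qquad\delta=\frac{m_t-m}{\sigma},\qquad b=\frac{\Gamma}{2\sigma}.
\end{equation}
By Eq.~\ref{Eq:shape}, the mean of $\hat e$ is
\begin{equation}
\bar e=\epsilon^2\left[\mathcal B\,\re\Phi+f\,\im\Phi\right],\quad
\Phi(z)=\frac{\langle G_\perp,S_z\rangle}{\langle G_\perp,G\rangle}.
\label{Eq:mean}
\end{equation}

Let $\ev^2(m_t)$ be the published 90\% CL limit, and let $\Delta$ be the standard error of $\hat e$. In the Gaussian regime the CL$_s$, flat prior and profile likelihood prescriptions all give $\ev^2\ge\hat e+1.28\Delta$. The probability that $\ev^2<\bar e$ is therefore at most $10\%$, whichever line shape produced $\bar e$. Parameters with $\bar e>\ev^2$ are excluded at 90\% CL. If $\delta$ is chosen so that $\re\Phi\ge0$ and $\im\Phi>0$, the term containing $\mathcal B$ can be dropped, leaving
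\begin{equation}
\boxed{\;\epsilon<K\,\ev(m+\delta\sigma),\qquad K^2=\frac{3}{2\alpha N\,\im\Phi}\;}
\label{Eq:bound}
\end{equation}
for every branching ratio. One value of $\delta$ is fixed for each experiment without reference to its data, so there is no trials factor. The mass grid of the new limit is the published grid shifted by $\delta\sigma$.

It remains to compute $\Phi$. Expand the background in Legendre polynomials $P_\ell(x/L)$. The odd ones are orthogonal to $G$ and play no role. For $L\ge5$ the part of $G$ outside the window is negligible. The convolution of two unit Gaussians has variance 2, so
\begin{equation}
\langle G,G\rangle=\frac1{2\sqrt\pi},\qquad\langle G,S_z\rangle=\frac{w(z/2)}{2\sqrt\pi},
\end{equation}
where $w(\zeta)=e^{-\zeta^2}\mathrm{erfc}(-i\zeta)$. For even $\ell$, Neumann's integral $\int_{-1}^1P_\ell(t)\,dt/(\zeta+t)=2Q_\ell(\zeta)$ gives
\begin{equation}
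g_\ell(z)\equiv\langle P_\ell,S_z\rangle=\frac{2i}\pi\int du\,G(u)\,Q_\ell\Big(\frac{z+u}{L}\Big),
\end{equation}
with $Q_\ell$ taken above its cut. At $z=0$ the real part of $S_z$ is $G$ and the imaginary part is odd, so $g_\ell(0)=\langle P_\ell,G\rangle$. Using $\langle P_\ell,P_\ell\rangle=2L/(2\ell+1)$,
\begin{eqnarray}
\Phi(z)&=&\frac{w(z/2)-\sum_\ell a_\ell(z)}{1-\sum_\ell a_\ell(0)},\label{Eq:Phi}\\
a_\ell(z)&=&\frac{\sqrt\pi\,(2\ell+1)}{L}\,g_\ell(0)\,g_\ell(z),
\end{eqnarray}
where the sums run over the even modes in the fit.

The $g_\ell$ can be evaluated by hand. Write $(2i/\pi)Q_\ell(t)=\sum_k c_kt^k$. Legendre's equation and its Wronskian give
\begin{gather}
c_0=P_\ell(0),\qquad c_1=\frac{2i}{\pi P_\ell(0)},\nonumber\\
c_{k+2}=\frac{(k-\ell)(k+\ell+1)}{(k+1)(k+2)}\,c_k .
\end{gather}
Then $g_\ell\simeq\sum_kc_k\mu_k/L^k$, where the Gaussian moments of $z+u$ obey $\mu_0=1$ and $\mu_{k+1}=z\mu_k+k\mu_{k-1}$. This series is asymptotic, with an accuracy set by the Gaussian weight at $|z+u|\gtrsim L$. Stopping at $k=13$ gives $a_\ell$ to about $10^{-4}$ for $L=5$, and more accurately for larger $L$.

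Table~\ref{Tab:response} lists the results for $\Gamma/\sigma=0$, $0.8$ and $2.6$. The response $\im\Phi$ falls as the width grows. This reflects the Cauchy--Riemann relation $\partial_b\,\im\Phi=\partial_\delta\,\re\Phi$, since the chosen $\delta$ lies on the falling side of the response to an ordinary peak. The limit at each tabulated width is accordingly used for smaller widths as well.

\begin{table*}[t]
\caption{Ingredients of Eq.~\ref{Eq:Phi}. The last three columns are evaluated at $z=\delta+ib$, where $b=\Gamma/2\sigma$.}
\label{Tab:response}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $z=0$ & $b=0$ & $b=0.4$ & $b=1.3$\\
\hline
\multicolumn{5}{l}{$L=5$, $\delta=0.8$}\\
$w(z/2)$ & 1 & $0.8521+0.4062i$ & $0.7121+0.2947i$ & $0.5044+0.1575i$\\
$a_0$ & 0.3545 & $0.3545+0.0382i$ & $0.3350+0.0379i$ & $0.2931+0.0350i$\\
$a_2$ & 0.3431 & $0.3132+0.1420i$ & $0.2525+0.1146i$ & $0.1572+0.0693i$\\
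$a_4$ & 0.1931 & $0.1411+0.1299i$ & $0.0980+0.0886i$ & $0.0447+0.0378i$\\
$a_6$ & 0.0787 & $0.0385+0.0670i$ & $0.0236+0.0392i$ & $0.0084+0.0122i$\\
$\Phi$, degree 2 or 3 & 1 & $0.61+0.75i$ & $0.41+0.47i$ & $0.18+0.18i$\\
$\Phi$, degree 4 or 5 & 1 & $0.40+0.88i$ & $0.24+0.49i$ & $0.09+0.14i$\\
$\Phi$, degree 6 or 7 & 1 & $0.16+0.94i$ & $0.10+0.47i$ & $0.03+0.10i$\\
\hline
\multicolumn{5}{l}{$L=12.5$, $\delta=1.2$}\\
$w(z/2)$ & 1 & $0.6977+0.5357i$ & $0.6083+0.3969i$ & $0.4576+0.2195i$\\
$a_0$ & 0.1418 & $0.1418+0.0088i$ & $0.1389+0.0087i$ & $0.1323+0.0087i$\\
$a_2$ & 0.1705 & $0.1657+0.0417i$ & $0.1525+0.0386i$ & $0.1264+0.0322i$\\
$a_4$ & 0.1577 & $0.1431+0.0670i$ & $0.1235+0.0580i$ & $0.0887+0.0417i$\\
$a_6$ & 0.1372 & $0.1110+0.0810i$ & $0.0899+0.0656i$ & $0.0560+0.0407i$\\
$a_8$ & 0.1132 & $0.0770+0.0830i$ & $0.0585+0.0630i$ & $0.0317+0.0339i$\\
$a_{10}$ & 0.0887 & $0.0467+0.0752i$ & $0.0334+0.0536i$ & $0.0158+0.0249i$\\
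\end{tabular}
\end{ruledtabular}
\end{table*}

The CMS search \cite{CMS} covers $1.1$--$2.6\GeV$ and $4.2$--$7.9\GeV$, with $L=5$ and $\sigma\simeq0.013\,m$. The tabulated widths are then $\Gamma/m=0$, $1.0\%$ and $3.4\%$. The background is profiled over polynomials of degree at most four, such polynomials combined with an exponential or a power law, and sums of exponentials. The window spans only $\pm6.5\%$ in mass. These functions are represented here by polynomials of degree two through seven, and the least favorable degree is used. For $\delta=0.8$, Table~\ref{Tab:response} gives $\re\Phi>0$ in every case, and at the three widths
\begin{equation}
\min\im\Phi=0.75,\quad0.47,\quad0.10\qquad\text{(CMS)}.
\label{Eq:CMS}
\end{equation}
At $\Gamma/m=1\%$ the choice of background hardly matters, since $\im\Phi$ stays between $0.47$ and $0.49$.

The LHCb search \cite{LHCb} is used from $10.6$ to $30\GeV$. It has $L=12.5$ and selects its background from the Legendre modes with $\ell\le10$. The resolution is at least $0.4\%$ of the mass \cite{LHCbPerf}, so the last column of the table covers $\Gamma/m=1\%$. All choices of modes can be treated at once. Take $\delta=1.2$. Every $\re a_\ell$ is positive and their total is less than $\re w$, so $\re\Phi>0$ for any subset. Now put $d_\ell=\im a_\ell(z)-\rho\,a_\ell(0)$. By Eq.~\ref{Eq:Phi}, $\im\Phi\ge\rho$ for every subset containing $\ell=0$ if
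\begin{equation}
\im w(z/2)-\rho-d_0-\sum_{\ell>0}\max(d_\ell,0)\ge0 .
\end{equation}
Inserting the tabulated values shows that
\begin{equation}
\im\Phi\ge0.55,\quad0.39,\quad0.19\qquad\text{(LHCb)}.
\label{Eq:LHCb}
\end{equation}

BaBar \cite{BaBar} fits $e^+e^-\to\gamma\mu^+\mu^-$ with a cubic background, $L\ge10$ and $\sigma\le8\MeV$. Eq.~\ref{Eq:factor} multiplies the amplitude for initial state radiation. The interference of that amplitude with final state radiation is odd under $\mu^+\leftrightarrow\mu^-$ and cancels in the mass spectrum, so Eq.~\ref{Eq:shape} applies. For $\delta=1.2$ and $L=10$, Eq.~\ref{Eq:Phi} gives $\re\Phi>0$ and $\im\Phi=0.75$, $0.53$, $0.26$. In wider windows the $a_\ell$ shrink and $\Phi$ tends to $w(z/2)$. The smaller, limiting values are used,
\begin{equation}
\im\Phi=0.53,\quad0.39,\quad0.21\qquad\text{(BaBar)}.
\label{Eq:BaBar}
\end{equation}
These refer to the muon channel alone, for which BaBar reports separate cross sections. The electron channel also interferes with Bhabha scattering and is not treated here. For all three experiments, windows that contain a fitted SM peak are left out.

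Several effects have been neglected. The phase of the residue in Eq.~\ref{Eq:factor} and the slope of the spectrum give relative corrections of order $\alpha N/3$, $\Gamma/m$ and $\sigma\,d\ln n/dM$, each at the level of a few percent. The CMS resolution is uncertain by $20\%$. Reducing $\sigma$ by this amount at fixed $m_t-m$ and $\Gamma$ moves $z$ from $0.8+0.4i$ to $1+0.5i$, and changes the quartic response from $0.49$ to $0.46$.

Radiative and detector tails smear the template and the interference in the same way. As an extreme test, replace $G$ by a Lorentzian of half width $a$ in an unlimited window. Then $\Phi=2ia/(z+2ia)$, whose imaginary part reaches $0.50$, compared with $0.61$ for a Gaussian. These checks suggest an uncertainty of about $10\%$ in $K$. Where the background function is chosen from the data, this letter also relies on the collaborations' procedures to preserve coverage.

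\section{Results}

Table~\ref{Tab:K} combines Eq.~\ref{Eq:bound} with Eqs.~\ref{Eq:CMS}, \ref{Eq:LHCb} and \ref{Eq:BaBar}. It uses $\alpha=1/137$ and, in each mass range, a value of $N$ at the low end of the measured one \cite{PDG}. Multiplying the dimuon limit on $\epsilon$ by $K$ gives a limit that holds for any branching ratio.

\begin{table}[t]
\caption{The factor $K$ in $\epsilon<K\ev$ for three total widths. It scales as $N^{-1/2}$.}
\label{Tab:K}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $m$ (GeV) & $N$ & $\Gamma\ll\sigma$ & $0.8\sigma$ & $2.6\sigma$\\
\hline
CMS & 1.6--2.6 & 4 & 8.3 & 10.5 & 23\\
BaBar & 2.6--4.2 & 4 & 9.8 & 11.5 & 16\\
CMS & 4.2--7.9 & 5 & 7.4 & 9.4 & 20\\
BaBar & 7.9--10.2 & 6.5 & 7.7 & 9.0 & 12\\
LHCb & 10.6--30 & 6.3 & 7.7 & 9.1 & 13\\
\end{tabular}
\end{ruledtabular}
\end{table}

CMS reports $\ev^2\le10^{-6}$ over most of its mass range \cite{CMS}. It follows that
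\begin{equation}
\epsilon\lesssim0.01\qquad\text{for}\quad\Gamma\le0.01\,m
\end{equation}
over most of $1.6$--$2.6\GeV$ and $4.2$--$7.9\GeV$. CMS also quotes $\ev^2=2\times10^{-7}$ at $2\GeV$ and $9\times10^{-7}$ at $7\GeV$, where $N=4.2$ and $6.5$. These trial masses test an $A'$ that is $1\%$ lighter, and give the 90\% CL upper limits on $\epsilon$
\begin{equation}
\begin{array}{c|ccc}
 & \Gamma\ll\sigma & \Gamma/m=1\% & \Gamma/m=3.4\%\\
\hline
2.0\GeV & 0.0036 & 0.0046 & 0.010\\
6.9\GeV & 0.0062 & 0.0078 & 0.017
\end{array}
\label{Eq:numbers}
\end{equation}
A light Dirac fermion gives $\Gamma_D/m=\alpha_D/3$, where $\alpha_D=g_D^2/4\pi$, so the last two columns correspond to $\alpha_D=0.03$ and $0.1$. The limits inherit the theoretical uncertainty in the CMS signal rate, which is not included in $\ev$ and amounts to about $20\%$ in $\epsilon$.

The earlier bounds are quoted at 95\% CL. For a Gaussian measurement, $-\ln\mathrm{CL}_s$ is a convex function of the signal strength that vanishes at zero. The 95\% limit on $\epsilon^2$ therefore exceeds the 90\% limit by at most a factor $\ln20/\ln10=1.30$. For the wide case of \cite{HIW}, Eq.~\ref{Eq:numbers} becomes $\epsilon<0.0052$ at $2\GeV$ and $\epsilon<0.0089$ at $7\GeV$. In $\epsilon^2$, these are stronger than the best previous decay independent bounds \cite{Kribs,Curtin} by factors of about $8$ and $3$--$5$. They are stronger than the bound of \cite{HIW} by factors of about $25$ and $9$.

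The gain does not come merely from restricting the width. At $\Gamma/m=1\%$, the usual rescaling $\epsilon^2\mathcal B<\ev^2$ of the same CMS data gives only $\epsilon<0.021$ and $0.027$. Eq.~\ref{Eq:bound} is the stronger of the two whenever $\mathcal B<f\,\im\Phi$. Near the limit, this holds once $\Gamma/m$ exceeds a few times $10^{-5}$.

Between $10.6$ and $30\GeV$ the LHCb limit is of order $\ev\sim10^{-3}$. That value corresponds to $\epsilon\lesssim0.008$ for a narrow $A'$ and $\epsilon\lesssim0.013$ for a wide one. The observed curve fluctuates with mass, so the bound at a particular mass should be taken from that curve and Table~\ref{Tab:K}. It improves on the electroweak bound wherever $\ev$ is below roughly $2.3\times10^{-3}$ in the narrow case, or $1.3\times10^{-3}$ in the wide case.

In summary, for widths up to the detector resolution, dark decays can weaken a dimuon limit on $\epsilon$ by only about a factor of ten. This gives the strongest decay independent bounds on kinetic mixing at masses of a few GeV. They come from an analytic reinterpretation of published limits, and no event data were refitted. No improvement is claimed above $30\GeV$ or for widths beyond a few percent of the mass, where the earlier bounds should still be used. A direct fit of Eq.~\ref{Eq:shape} by the collaborations would use the deficit below $m$ as well as the excess above it, and with wider windows it could reach larger widths.

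\begin{thebibliography}{99}
\bibitem{Holdom} B.~Holdom, Phys.\ Lett.\ B {\bf 166}, 196 (1986).
\bibitem{BaBar} BaBar Collaboration, Phys.\ Rev.\ Lett.\ {\bf 113}, 201801 (2014), arXiv:1406.2980.
\bibitem{LHCb} LHCb Collaboration, Phys.\ Rev.\ Lett.\ {\bf 124}, 041801 (2020), arXiv:1910.06926.
\bibitem{CMS} CMS Collaboration, JHEP {\bf 12}, 070 (2023), arXiv:2309.16003.
\bibitem{BaBarInv} BaBar Collaboration, Phys.\ Rev.\ Lett.\ {\bf 119}, 131804 (2017), arXiv:1702.03327.
\bibitem{Abdullahi} A.~M.~Abdullahi, M.~Hostert, D.~Massaro and S.~Pascoli, arXiv:2302.05410.
\bibitem{HIW} A.~Hook, E.~Izaguirre and J.~G.~Wacker, Adv.\ High Energy Phys.\ {\bf 2011}, 859762 (2011), arXiv:1006.0973.
\bibitem{Curtin} D.~Curtin, R.~Essig, S.~Gori and J.~Shelton, JHEP {\bf 02}, 157 (2015), arXiv:1412.0018.
\bibitem{Loizos} B.~M.~Loizos, X.~G.~Wang, A.~W.~Thomas, M.~J.~White and A.~G.~Williams, arXiv:2306.13408.
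\bibitem{Harigaya} K.~Harigaya {\it et al.}, arXiv:2307.13045.
\bibitem{McKeen} D.~McKeen, J.~N.~Ng, D.~Tuckler and M.~Ulloa, arXiv:2612.27388.
\bibitem{Kribs} G.~D.~Kribs, D.~McKeen and N.~Raj, Phys.\ Rev.\ Lett.\ {\bf 126}, 011801 (2021), arXiv:2007.15655.
\bibitem{Thomas} A.~W.~Thomas, X.~G.~Wang and A.~G.~Williams, arXiv:2111.05664.
\bibitem{Pospelov} M.~Pospelov, Phys.\ Rev.\ D {\bf 80}, 095002 (2009), arXiv:0811.1030.
\bibitem{WP} R.~Aliberti {\it et al.}, arXiv:2505.21476.
\bibitem{DarkCast} P.~Ilten, Y.~Soreq, M.~Williams and W.~Xue, JHEP {\bf 06}, 004 (2018), arXiv:1801.04847.
\bibitem{Fano} U.~Fano, Phys.\ Rev.\ {\bf 124}, 1866 (1961).
\bibitem{KLOE} KLOE-2 Collaboration, Phys.\ Lett.\ B {\bf 767}, 485 (2017), arXiv:1609.06631.
\bibitem{Kahlhoefer} F.~Kahlhoefer, A.~M\"uck, S.~Schulte and P.~Tunney, arXiv:1912.06374.
\bibitem{Ilten} P.~Ilten, Y.~Soreq, J.~Thaler, M.~Williams and W.~Xue, Phys.\ Rev.\ Lett.\ {\bf 116}, 251803 (2016), arXiv:1603.08926.
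\bibitem{Cassel} S.~Cassel, D.~M.~Ghilencea and G.~G.~Ross, Nucl.\ Phys.\ B {\bf 827}, 256 (2010), arXiv:0903.1118.
\bibitem{PDG} Particle Data Group, Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{LHCbPerf} LHCb Collaboration, Int.\ J.\ Mod.\ Phys.\ A {\bf 30}, 1530022 (2015), arXiv:1412.6352.
\end{thebibliography}

\end{document}
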